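\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
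\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lbar}{\overline{\mathcal{L}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sA}{\underline{\mathcal{A}}}
\newcommand{\sR}{\underline{R}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\xs}{x_{\mathrm{s}}}
\newcommand{\xn}{x_{\mathrm{nil}}}
\newcommand{\git}{/\!/}
\newcommand{\red}{/\!/\!/}

\title[Minimally supported HC bimodules via a Morita equivalence]{Minimally supported Harish-Chandra bimodules for flower quivers via a Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Wu proved that a quantized flower quiver variety with dimension vector $n$ has $n!$ simple Harish-Chandra bimodules of minimal support when the parameter is an integer outside an explicit interval, and has none otherwise. We give a short algebraic proof. The bimodules are defined over a quotient of the quantization which turns out to be Morita equivalent to a Weyl algebra, and they correspond to the twists of that Weyl algebra by the elements of $S_n$.
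\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Flower quiver varieties}
Throughout, $n\ge2$, $\ell\ge2$ and $w\ge1$. Take the quiver with one vertex and $\ell$ loops, with dimension $n$, framing $w$, and traceless matrices on the loops. Thus $G=\GL_n$, with Lie algebra $\g$, acts on
\[
R=\fsl_n^{\oplus\ell}\oplus\Hom(\C^n,\C^w)\qquad\text{and on}\qquad V=T^*R .
\]
We write points of $R$ as $(X_1,\dots,X_\ell,q)$, and $(Y_1,\dots,Y_\ell,q^*)$ for the dual variables. The moment map is $\mu=\sum_k[X_k,Y_k]-q^*q$, and the flower quiver variety is $\M=\mu^{-1}(0)\git G\subset V\git G$.

Let $T\subset G$ be the diagonal torus, $\ft$ its Lie algebra, $\h=\ft\cap\fsl_n$, and $W=S_n$. Put
\[
E=R^T=\h^{\oplus\ell},\qquad V_0=V^T=T^*E .
\]
Multisymmetric polynomials are generated by polarized power sums \cite{Wey}, and these are restrictions of traces of words. So the restriction maps
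\begin{equation}\label{eq:restriction}
\C[V]^G\to\C[V_0]^W,\qquad \C[R]^G\to\C[E]^W,\qquad \Sym(R)^G\to\Sym(E)^W
\end{equation}
are surjective, and $\Lbar=V_0/W$ is a closed Poisson subvariety of $\M$. The free $W$-orbits form a dense symplectic leaf $\cL\subset\Lbar$. It is the \emph{minimal relevant leaf} of \cite{Wu}.

\subsection{Quantizations}
Let $D=D(R)$ and $D_0=D(E)$ be the algebras of differential operators with their Bernstein filtrations, so that $\gr D=\C[V]$ and $\gr D_0=\C[V_0]$. For $\xi\in\g$ let $\xi_R$ be the vector field $r\mapsto\xi\cdot r$; this is the sign used in \cite[Section 7.1]{Wu}. Fix $\lambda\in\C$. The map
\[
\Phi\colon\g\to D,\qquad\Phi(\xi)=\lambda\tr\xi-\xi_R,
\]
is a Lie algebra homomorphism, and $[\Phi(\xi),-]$ is the differential of the $G$-action on $D$. The quantized quiver variety is the filtered Noetherian algebra
\[
\A=\A_\lambda=(D/D\Phi(\g))^G=D^G/(D\Phi(\g))^G .
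\]
For an ideal $J\subset\A$, let $\Var(J)\subset\M$ be the support of the $\C[V]^G$-module $\gr(\A/J)$. It is a closed Poisson subvariety.

\subsection{Harish-Chandra bimodules}
All filtrations are increasing, exhaustive and bounded below.

\begin{definition}\label{def:HC}
An $\A$-bimodule $\B$ is \emph{Harish-Chandra} (HC) if it has a bimodule filtration such that $[\A_{\le i},\B_{\le j}]\subset\B_{\le i+j-2}$ and $\gr\B$ is finitely generated over $\C[V]^G$. We write $\Supp\B\subset\M$ for the support of $\gr\B$.
\end{definition}

The commutator condition says that the Rees bimodule is Poisson, as in \cite[Section 6.3]{Wu}. See also Remark \ref{rem:degree}.

\subsection{Goal and structure of the paper}
Put $m=(n-1)(\ell-1)$ and consider the condition
\begin{equation}\label{eq:star}\tag{$*$}
\lambda\in\ZZ,\quad\text{and}\quad \lambda\ge m+w\ \text{ or }\ \lambda\le-m .
\end{equation}
We give a new proof of the following theorem. Parts (2) and (3) are the main theorem of \cite{Wu}. Part (1), also from that paper, is the reason why the support $\Lbar$ is called minimal.

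\begin{theorem}[Wu]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The support of every nonzero HC $\A_\lambda$-bimodule contains $\Lbar$.
\item If \eqref{eq:star} holds, there are exactly $n!$ isomorphism classes of simple HC $\A_\lambda$-bimodules with support $\Lbar$.
\item If \eqref{eq:star} fails, no HC $\A_\lambda$-bimodule has support $\Lbar$.
\end{enumerate}
\end{theorem}

Part (2) comes from a more precise statement.

\begin{theorem}\label{thm:morita}
Assume \eqref{eq:star}. Then $\A$ has a unique prime ideal $J$ with $\Var(J)=\Lbar$, and $\A/J$ is Morita equivalent to the Weyl algebra $D_0$. The simple HC bimodules with support $\Lbar$ are the $\A/J$-bimodules that correspond to the twists of the regular $D_0$-bimodule by the elements of $W$.
\end{theorem}

\subsubsection{Earlier work}
The only previous proof known to us is Wu's. It refines the restriction functors of Losev and Bezrukavnikov--Losev \cite{Los12,Los21,BL}. Wu describes the formal neighbourhood of $\cL$ over two affine charts by a Moser argument, makes the transition map inner by a de Rham computation, quantizes and reglues, and extends across the boundary by a finiteness theorem for local cohomology \cite[Sections 5 and 6]{Wu}. A chain of ten functors then leads to finite dimensional bimodules over a hypertoric slice algebra. These are counted through the bounded chambers of \cite{BLPW}.

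We keep Wu's slice algebra, and his labelling of its finite dimensional simple modules by orderings. We use no completion, microlocalization or gluing, and no result of \cite{Wu}.

\subsubsection{The minimal leaf and its slice}
Let $\delta\in\C[R]^G$ be the discriminant of $X_1$. In Section \ref{sec:leaf} we show that no proper ideal of $\A$ contains a power of $\delta$. As in \cite{Wu} the source of minimality is Gabber's theorem, but we apply it in the vector space $V$, where only linear algebra remains to be done. In Section \ref{sec:slice} we invert $\delta$ and take radial parts. This brings in the slice algebra, and shows that there is at most one prime $J$ as in Theorem \ref{thm:morita}, and none unless \eqref{eq:star} holds. The weight argument used there goes back to Musson and Van den Bergh \cite{MV}.

\subsubsection{A bimodule between $\A$ and $D_0$}
In Section \ref{sec:bimodules} we find a simple $\A$-$D_0$-bimodule $P$ as a quotient of the $(\g,\ft)$-cohomology of a Fock module. We only need this cohomology to be nonzero, which its Euler characteristic shows. A lemma on bimodules over the Weyl algebra, proved in Section \ref{sec:prelim}, then forces $P$ to be a Morita equivalence.

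The construction of $P$ is modelled on cohomological induction \cite{KV}, and on parabolic induction and restriction of $D$-modules \cite{Gun,Gin}. Studying HC bimodules through ad-nilpotence and localization at a discriminant is an idea from rational Cherednik algebras. For these, Berest, Etingof and Ginzburg proved analogues of Theorem \ref{thm:morita} at integral parameters \cite{BEGa,BEGb}; see also \cite{Sim}, and \cite[Section 5.4]{Los12} for the counterpart of Lemma \ref{lem:nilpotent}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts}
We quote the following classical results.
\begin{itemize}
\item[(F1)] (Gabber \cite{Gab}; see \cite[Chapter 11]{Cou}.) For a left ideal $I\subset D$, the zero set of $\gr I$ in $V$ is coisotropic.
\item[(F2)] (Kashiwara; see \cite[Chapter 17]{Cou}.) Let $\mathbf W$ be the Weyl algebra of a symplectic vector space with a Lagrangian subspace $\Lambda$. If $\Lambda$ acts locally nilpotently on a $\mathbf W$-module $N$, then $N=(\mathbf W/\mathbf W\Lambda)\otimes\{u\in N:\Lambda u=0\}$.
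\item[(F3)] (Goldie theory; see \cite[Chapters 6 and 7]{GW}.) In a simple Noetherian ring the regular elements form an Ore set, and every finitely generated torsion-free module embeds in a free module.
\item[(F4)] (Morita; see \cite[Theorem 17.8]{AF}.) If a left $B$-module $P$ is a generator and $B'=\End_B(P)^{\mathrm{op}}$, then $P$ is a finitely generated projective right $B'$-module and $\End_{B'}(P)=B$.
\item[(F5)] (See \cite[Proposition 5.5]{KL}.) If an algebra is finitely generated as a right module over a subalgebra, the two have the same Gelfand--Kirillov dimension.
\end{itemize}

\begin{lemma}\label{lem:torsion}
Let $N$ be an $A$-$A'$-bimodule that is Noetherian over $A'$. Let $\mathcal S\subset A$ be an Ore set with $AsA=A$ for all $s\in\mathcal S$. Then $N$ has no $\mathcal S$-torsion. The same holds with the sides exchanged.
\end{lemma}

\begin{proof}
The torsion elements form a subbimodule. It is finitely generated over $A'$, so a single $s\in\mathcal S$ kills it. Hence so does $AsA=A$.
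\end{proof}

\subsection{Bimodules between $\A$ and $D_0$}
Write $R=E\oplus R'$, where $R'$ is the sum of the nonzero $T$-weight spaces, so that $D=D_0\otimes D(R')$. Given $a\in D^G$, write it with coordinates to the left of derivatives, and delete every term involving a coordinate or a derivative on $R'$. Call the result $\bar a$. The map $a\mapsto\bar a$ is linear and filtered, takes values in $D_0^W$, and induces the three maps \eqref{eq:restriction}.

\begin{definition}
A $D^G$-$D_0$-bimodule $P$ is \emph{HC} if it has a bimodule filtration such that $\gr P$ is finitely generated over $\C[V_0]$ and
\[
(\ad a)p:=ap-p\bar a\in P_{\le i+j-2}\qquad\text{for }a\in D^G_{\le i},\ p\in P_{\le j}.
\]
If $D^G$ acts through $\A$, we call $P$ a HC $\A$-$D_0$-bimodule.
\end{definition}

The algebra $\C[V]^G$ acts on $\gr P$ through $\C[V_0]$, so the support $\Supp P$ of $\gr P$ in $V\git G$ lies in $\Lbar$. For $\sigma\in W$, let $P_\sigma$ be $P$ with the right action $p*b=p\,\sigma(b)$. It is again HC, because $\bar a$ is $W$-invariant.

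\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item HC bimodules of either kind are Noetherian on each side, and their subquotients are HC.
\item Let $\A$ act on one side of a HC bimodule $N$, with annihilator $J$. Then $\Var(J)=\Supp N$. If $N$ is simple, $J$ is prime.
\item Let $\B$ be a HC $\A$-bimodule and $P,P'$ be HC $\A$-$D_0$-bimodules. Then $\B\otimes_\A P$ is HC, and $\Hom_{D_0}(P,P')$ is a HC $\A$-bimodule with support in $\Lbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use the induced filtrations and the finiteness of $\C[V_0]$ over $\C[V]^G$.

(2) The ideal $\gr J$ kills $\gr N$, so $\Supp N\subset\Var(J)$. A finite set of generators of $N$ on the other side embeds the one-sided module $\A/J$ in some $N^{\oplus r}$, which gives the reverse inclusion. If $N$ is simple, every ideal not contained in $J$ multiplies $N$ onto itself. So does the product of two such ideals, and hence $J$ is prime.

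(3) For the tensor product filtration, $\gr(\B\otimes_\A P)$ is a quotient of $\gr\B\otimes_{\C[V]^G}\gr P$, and
\[
(\ad a)(b\otimes p)=[a,b]\otimes p+b\otimes(\ad a)p .
\]
So $\B\otimes_\A P$ is HC. Next, give $\phi\in\Hom_{D_0}(P,P')$ degree $\le j$ if $\phi(P_{\le k})\subset P'_{\le k+j}$ for all $k$. This filtration is exhaustive and bounded below because $\gr P$ is finitely generated. Its associated graded embeds in $\Hom_{\C[V_0]}(\gr P,\gr P')$, a finitely generated $\C[V]^G$-module supported in $\Lbar$. The commutator condition follows from $[a,\phi]=(\ad a)\circ\phi-\phi\circ(\ad a)$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Let $P$ be a HC $\A$-$D_0$-bimodule. If $f\in\C[R]^G$ or $f\in\Sym(R)^G$, then $\ad f$ is locally nilpotent on $P$.
\end{lemma}

\begin{proof}
We may assume that $f$ is homogeneous of degree $k$ and that $P_{\le-1}=0$. Let $\eu\in D^G_{\le2}$ be the Euler field of $R$, so that $\overline{\eu}$ is the Euler field of $E$. The operator $\ad\eu$ preserves each finite dimensional space $P_{\le j}$, and $[\ad\eu,\ad f]=\pm k\ad f$. There is $j_0$ with $P_{\le j}\subset P_{\le j_0}(D_0)_{\le j}$ for all $j$. Hence the eigenvalues of $\ad\eu$ on $P_{\le j}$ have modulus at most $j+c$, for a constant $c$.

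Let $p\in P_{\le j}$ be a generalized eigenvector with eigenvalue $\beta$. Then $(\ad f)^rp$ lies in $P_{\le j+r(k-2)}$ and has generalized eigenvalue $\beta\pm rk$. By the bound, it is zero for large $r$.
\end{proof}

\subsection{Bimodules over the Weyl algebra}

\begin{lemma}\label{lem:weyl}
Let $N$ be a $D_0$-bimodule that is torsion-free as a right module. Suppose that $\ad f$ is locally nilpotent on $N$ for all $f\in\C[E]^W$ and all $f\in\Sym(E)^W$. Put
\[
Z_\sigma=\{u\in N: bu=u\,\sigma(b)\text{ for all }b\in D_0\}.
\]
Then right multiplication gives an isomorphism $\bigoplus_{\sigma\in W}Z_\sigma\otimes D_0\to N$.
\end{lemma}

\begin{proof}
For a linear generator $v\in E^*\oplus E$ of $D_0$, put $(\ad_\sigma v)u=vu-u\,\sigma(v)$. Let $N_\sigma$ consist of the elements killed by a power of $\ad_\sigma x$ for every $x\in E^*$. Define $N^\sigma$ in the same way with $y\in E$. Both are subbimodules, since $\ad v$ is locally nilpotent on $D_0$.

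\emph{Step 1.} As a $\C[E\times E]$-module, $N$ is supported on the union of the graphs of the elements of $W$. By torsion-freeness, the variety of an associated prime dominates the second factor, so it is a whole graph. The part of $N$ supported on the graph belonging to $\sigma$ is $N_\sigma$. In particular the sum $N'=\sum_\sigma N_\sigma$ is direct. The same remarks apply to $\Sym(E)\otimes\Sym(E)$ and the $N^\sigma$.

\emph{Step 2.} The commutator $[\ad_\sigma x,\ad_\tau y]$ is the scalar $[x,y]-[\sigma x,\tau y]$. If $\sigma\ne\tau$, it is nonzero for some $x,y$. Two locally nilpotent operators $\alpha,\beta$ on a nonzero space cannot satisfy $[\alpha,\beta]=1$, because $\alpha u=0$ gives $\alpha^k\beta^ku=k!\,u$. So $N_\sigma\cap N^\tau=0$ for $\sigma\ne\tau$. By Step 1, the only possible associated prime of $N_\sigma$ over $\Sym(E)\otimes\Sym(E)$ is the one belonging to $\sigma$, and therefore $N_\sigma\subset N^\sigma$. The operators $\ad_\sigma v$ form a Lagrangian subspace of the generators of the Weyl algebra $D_0\otimes D_0^{\mathrm{op}}$. Now (F2) gives $N_\sigma=Z_\sigma\otimes D_0$.

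\emph{Step 3.} It remains to show $N'=N$. Let $\delta_1,\delta_2\in\C[E]$ be the discriminants of the first two components of $E=\h^{\oplus\ell}$; they also define the two charts in \cite{Wu}. The graphs are disjoint where $\delta_k\neq0$. So for $u\in N$ and large $r$, both $u_1=u\delta_1^r$ and $u_2=u\delta_2^r$ lie in $N'$. By Step 2, $N'$ is a free right $\C[E]$-module. Since $u_1\delta_2^r=u_2\delta_1^r$ and $\delta_1,\delta_2$ are coprime, $u_1=u'\delta_1^r$ for some $u'\in N'$. Torsion-freeness gives $u=u'$.
\end{proof}

\begin{corollary}\label{cor:hom}
For HC $\A$-$D_0$-bimodules $P,P'$ there is an isomorphism
\[
\bigoplus_{\sigma\in W}\Hom_{\A\text{-}D_0}(P,P'_\sigma)\otimes D_0\xrightarrow{\ \sim\ }\Hom_\A(P,P'),\qquad \phi\otimes b\mapsto\bigl(p\mapsto\phi(p)b\bigr).
\]
\end{corollary}

\begin{proof}
Make $N=\Hom_\A(P,P')$ a $D_0$-bimodule by $(b\phi b')(p)=\phi(pb)b'$. Then $Z_\sigma=\Hom_{\A\text{-}D_0}(P,P'_\sigma)$, and we check the hypotheses of Lemma \ref{lem:weyl}. Since $D_0$ is a simple Noetherian domain, $P'$ is torsion-free over it by Lemma \ref{lem:torsion}, and hence so is $N$. For $f$ as in Lemma \ref{lem:nilpotent},
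\[
[\bar f,\phi]=(\ad f)\circ\phi-\phi\circ(\ad f).
\]
So for large $r$ the $\A$-linear map $(\ad\bar f)^r\phi$ kills a finite set of generators of $P$, and is zero. By \eqref{eq:restriction}, the elements $\bar f$ exhaust $\C[E]^W$ and $\Sym(E)^W$.
\end{proof}

\section{The minimal leaf}\label{sec:leaf}

\begin{proposition}\label{prop:minimal}
Every proper ideal $J\subset\A$ satisfies $\Var(J)\supset\Lbar$. In particular $\A\delta^k\A=\A$ for all $k$.
\end{proposition}

We deduce this from a geometric statement.

\begin{lemma}\label{lem:coisotropic}
Let $Z\subset V$ be a nonempty, closed, irreducible, $G$-stable, coisotropic subvariety. Suppose that the Hamiltonian vector field of every element of $\C[V]^G$ is tangent to $Z$. Then $\delta$ does not vanish identically on $Z$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:minimal}]
Let $\tilde J\subset D^G$ be the preimage of $J$, and put $I=D\tilde J$. As $G$ is reductive, $I^G=\tilde J$ and $(\gr I)^G=\gr\tilde J$. So the zero set of $\gr I$ is a nonempty $G$-stable cone that maps into $\Var(J)$. It is coisotropic by (F1). Since $[D^G,I]\subset I$, the Hamiltonian fields of invariants preserve $\gr I$, hence also its minimal primes. Thus Lemma \ref{lem:coisotropic} applies to any irreducible component $Z$, and gives a point of $Z$ at which $X_1$ has distinct eigenvalues.

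Combining dilations with the flow of $\tr X_1Y_1$, we may fix $X_1$, multiply $Y_1$ by $t^2$, and multiply the other components by $t$, without leaving $Z$. Letting $t\to0$ gives $(X_1,0,\dots,0)\in Z$. This point maps into $\cL$. So the closed Poisson subvariety $\Var(J)$ meets the leaf $\cL$, and therefore contains $\Lbar$. The last claim holds because $\delta$ is not identically zero on $\Lbar$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coisotropic}]
Let $S\subset\fsl_n$ be the closure of $X_1(Z)$. Take a general point $z\in Z$. Let $x=X_1(z)$, with Jordan decomposition $x=\xs+\xn$, and let $Z_x$ be the fibre of $Z$ over $x$. By generality we have:
\begin{enumerate}
\item[(a)] the map $Z\to S$ is a submersion of smooth varieties near $z$;
\item[(b)] no element of $S$ has more distinct eigenvalues than $x$;
\item[(c)] $T_xS\subset[\g,x]+\C[\xs]$.
\end{enumerate}
For (c), note that there are finitely many Jordan shapes. So a dense part of $S$ is swept out by conjugating Jordan matrices of one shape, in which only the eigenvalues vary. Generic smoothness of the conjugation map gives (c).

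Suppose that $x$ has a repeated eigenvalue. We claim that there is $h\in\fsl_n$ with
\begin{equation}\label{eq:h}
\tr h^2\ne0,\qquad\text{and}\qquad \tr(hX_2)=\tr(hY_2)=0\ \text{ on }Z_x .
\end{equation}
This gives a contradiction. Indeed, by (a) the two linear forms in \eqref{eq:h} vanish on $T_zZ\cap\ker dX_1$. After adding suitable linear forms in $X_1$, they vanish on $T_zZ$. Their Poisson bracket is still $\pm\tr h^2\neq0$, so $T_zZ$ is not coisotropic.

To prove the claim, fix a Jordan basis for $x$. Let $y$ be the value of $X_2$ or of $Y_2$ at any point of $Z_x$, and let $\cE$ be the unital matrix algebra generated by $x$ and $y$. For a word $u$ in $X_1,X_2,Y_2$, the Hamiltonian field of $\tr(Y_1u)$ moves $X_1$ in the direction of the traceless part of $u$. With (c), this gives
\begin{equation}\label{eq:E}
\cE\subset[\g,x]+\C[\xs].
\end{equation}
For $u=X_2$ or $u=Y_2$ the field is linear, and its flow shows that $x+ty\in S$ for all $t\in\C$.

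\emph{Case 1: two Jordan blocks of $x$ have the same eigenvalue.} Let $e',e''$ be the projectors onto them, and put $h=e'/\rk e'-e''/\rk e''$. Then $h$ commutes with $x$ and is orthogonal to $\C[\xs]$ for the trace form. So $\tr(hy)=0$ by \eqref{eq:E}, and $\tr h^2>0$.

\emph{Case 2: some eigenvalue $a$ has a single block, of size at least $2$.} Let $e\in\C[x]$ be its spectral projector. By \eqref{eq:E} we have $\tr(\xn\cE)=0$, so $\xn\in\rad\cE$. Thus $\mathfrak r=e(\rad\cE)e$ is a nilpotent ideal of $e\cE e$ containing $e\xn$. The subspaces $\mathfrak r^je\C^n$ decrease strictly until they reach zero, and they contain $\xn^je\C^n$. The latter form a complete flag in $e\C^n$, so the two chains coincide. Hence $eye$ is triangular in the Jordan basis of the block.

Since $\xn\in\rad\cE$, the matrices $\xs+ty$ and $x+ty\in S$ have the same eigenvalues. By (b), for small $t$ exactly one of these eigenvalues is near $a$. Let $e(t)$ be the corresponding spectral projector of $\xs+ty$. It is holomorphic in $t$ with $e(0)=e$. As $(\xs-a)e=0$,
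\[
t^{-1}e(t)(\xs+ty-a)e(t)\longrightarrow eye\qquad(t\to0).
\]
So $eye$ has a single eigenvalue on $e\C^n$, and its diagonal entries there are equal. Let $h$ be the difference of two diagonal matrix units of the block. Then $\tr(hy)=0$ and $\tr h^2=2$.

In both cases $h$ does not depend on $y$, which proves \eqref{eq:h}.
\end{proof}

\section{The slice algebra and prime ideals}\label{sec:slice}

\subsection{The slice algebra}
Write $R'=R_1\oplus\sR$, where $R_1$ is the off-diagonal part of $X_1$. We regard the matrix entries $z_a$ on $R'$ as arrows $a\colon t(a)\to h(a)$ between the vertices $1,\dots,n,\infty$. The entry $(X_k)_{ij}$ is an arrow $j\to i$, and an entry in column $j$ of $q$ is an arrow $j\to\infty$. Put $\theta_a=z_a\partial_a$. For $\eta\in\ft$, with $\eta_\infty=0$, we have
\[
\eta_{R}=\sum_a(\eta_{h(a)}-\eta_{t(a)})\,\theta_a .
\]
The \emph{slice algebra} is the finitely generated algebra
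\[
\sA=D(\sR)^T/(\lambda\tr\eta-\eta_{\sR}:\eta\in\ft).
\]
The group $W$ acts on it by permuting the vertices. Its defining relations are
\begin{equation}\label{eq:flow}
\sum_{h(a)=i}\theta_a-\sum_{t(a)=i}\theta_a=\lambda\qquad(1\le i\le n),
\end{equation}
where $a$ runs over the arrows of $\sR$. The first sum has $m$ terms and the second has $m+w$.

\subsection{Fock modules}\label{ss:fock}
Let $\prec$ be a total order on $\{1,\dots,n,\infty\}$. To an arrow $a$ attach the module $\C[z_a]$ if $t(a)\prec h(a)$, and the module $\C[z_a^{\pm1}]/\C[z_a]$ otherwise. Their tensor product over the arrows of $\sR$ is a simple $D(\sR)$-module $F_\prec(\sR)$. Define $F_\prec(R_1)$ and $F_\prec(R')$ likewise. Each has a basis of monomials $z^c$ with integer exponents, where
\begin{equation}\label{eq:signs}
c_a\ge0\iff t(a)\prec h(a),
\end{equation}
and $\theta_az^c=c_az^c$.

Choose a real $\nu\in\ft$ whose entries, together with $\nu_\infty=0$, increase strictly along $\prec$. The vector field of $\nu$ acts on $z^c$ by
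\begin{equation}\label{eq:nu}
\sum_a|\nu_{h(a)}-\nu_{t(a)}|\,|c_a| .
\end{equation}
Hence all $\ft$-weight spaces of these modules are finite dimensional. Let $L_\prec\subset F_\prec(\sR)$ be the weight space on which \eqref{eq:flow} holds. A nonzero weight space of a simple $D(\sR)$-module is simple over $D(\sR)^T$. So $L_\prec$ is zero or a simple $\sA$-module.

\subsection{Finite dimensional simple modules}

\begin{proposition}\label{prop:slice}
If \eqref{eq:star} fails, $\sA$ has no finite dimensional simple module. If \eqref{eq:star} holds, it has exactly $n!$ of them. They have the form $L_\prec$, and $W$ permutes them simply transitively.
\end{proposition}

\begin{proof}
\emph{Step 1. Every finite dimensional simple module $L$ is some $L_\prec$.} Choose $0\ne v\in L$ with $\theta_av=c_av$ for all $a$. Call $a$ \emph{passable forwards} if $c_a\notin\ZZ_{<0}$, and \emph{passable backwards} if $c_a\notin\ZZ_{\ge0}$. Every arrow is passable in at least one direction.

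There is no closed walk along distinct arrows in passable directions. Given one, let $u$ be the product of the $z_a$ over its forward steps and the $\partial_a$ over its backward steps. Let $u'$ be the product with $z_a$ and $\partial_a$ exchanged. Both are $T$-invariant. The identities
\[
\partial_a^kz_a^k=(\theta_a+1)\cdots(\theta_a+k),\qquad z_a^k\partial_a^k=\theta_a(\theta_a-1)\cdots(\theta_a-k+1)
\]
show that $(u')^ku^kv\ne0$ for all $k$. So the $u^kv$ are nonzero joint eigenvectors of the $\theta_a$ with distinct eigenvalues, which is impossible in $L$.

If $c_a\notin\ZZ$, then $a$ is passable both ways, so no other arrow joins its two ends. Since $\ell\geq2$, this forces $h(a)=\infty$ and $w=1$. In that case \eqref{eq:flow} gives $c_b\equiv-\lambda\pmod\ZZ$ for every arrow $b$ ending at $\infty$. All these arrows are then passable both ways, and the triangle $\infty,1,2$ carries a forbidden walk. So all $c_a$ are integers.

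Each arrow now has exactly one passable direction, and these directions form no cycle. Any two vertices are joined by an arrow, so the directions define a total order $\prec$ satisfying \eqref{eq:signs}. Then $z^c\in L_\prec$. Both $L$ and $L_\prec$ are simple quotients of
\[
D(\sR)^T\Big/\sum_aD(\sR)^T(\theta_a-c_a).
\]
This module is a sum of joint eigenspaces of the $\theta_a$, and the eigenspace for $c$ is spanned by the generator. So it has only one simple quotient, and $L\cong L_\prec$.

\emph{Step 2. When is $L_\prec\ne0$?} We must solve \eqref{eq:flow} in integers $c_a$ with the signs \eqref{eq:signs}. This requires $\lambda\in\ZZ$. If the largest vertex is not $\infty$, the equation there gives $\lambda\ge m+w$. If the smallest vertex is not $\infty$, the equation there gives $\lambda\le-m$. These cannot both hold. So either $\infty$ is smallest and $\lambda\ge m+w$, or $\infty$ is largest and $\lambda\le-m$.

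Conversely, suppose $\lambda\in\ZZ$ and we are in one of these two cases. On the arrows not ending at $\infty$, take $c_a\in\{0,-1\}$ as \eqref{eq:signs} dictates. They contribute an integer $\kappa_i\in[-m,m]$ to the $i$-th equation. It remains to choose $w$ exponents on the arrows $i\to\infty$ with sum $\kappa_i-\lambda$. In the first case they must be negative, and $\kappa_i-\lambda\le-w$. In the second they must be nonnegative, and $\kappa_i-\lambda\ge0$. So a solution exists.

Thus no order occurs if \eqref{eq:star} fails. If it holds, exactly $n!$ orders occur, and $W$ permutes them simply transitively. The modules $L_\prec$ are distinct, because the eigenvalues of the $\theta_a$ determine $\prec$.
\end{proof}

\subsection{Radial parts}
For $a\in\A_{\le r}$ we have $(\ad\delta)^{r+1}a=0$. So the powers of $\delta$ form an Ore set. We denote localization at it by a subscript $\delta$. Moving $\delta^{-s}$ past $a$ gives
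\begin{equation}\label{eq:ore}
a\,\delta^{-s}\in\sum_{j=0}^r\C\,\delta^{-s-j}(\ad\delta)^ja\ \subset\ \delta^{-s-r}\A_{\le\gamma r},\qquad\gamma=1+\deg\delta .
\end{equation}
In particular, an ideal $J\subset\A$ localizes to an ideal $J_\delta\subset\A_\delta$. Let $U=\h^{\mathrm{reg}}\times\h^{\oplus(\ell-1)}$ be the locus in $E$ where $\delta\ne0$. The group $W$ acts freely on it.

\begin{lemma}\label{lem:radial}
There is an isomorphism $\A_\delta\cong(D(U)\otimes\sA)^W$ that sends each invariant polynomial of $X_1$ to its restriction to $U$.
\end{lemma}

\begin{proof}
For a reductive group $K$ acting on a smooth affine variety $Y$, and an invariant character $\chi$ of its Lie algebra, write
\[
D(Y)\red_\chi K=\bigl(D(Y)/D(Y)\{\xi_Y-\chi(\xi)\}\bigr)^K .
\]
For a free action, $D(Y)\red_0K=D(Y/K)$.

Let $H=T\rtimes W$ be the normalizer of $T$, and let $\Sigma=U\times\sR$. Diagonalizing $X_1$ identifies $\{\delta\ne0\}\subset R$ with $(G\times\Sigma)/H$. We reduce $D(G\times\Sigma)$ by $G\times H$ at the character $(\lambda\tr,0)$. As both groups are reductive, this can be done in stages in either order. Reducing by $H$ first gives $\A_\delta$.

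Reducing by $G$ first leaves $D(\Sigma)$, because $D(G)/D(G)\{\xi_G-\lambda\tr\xi\}=\C[G]$. An element $\eta\in\ft=\operatorname{Lie}H$ acts on $G$ by the field $g\mapsto-g\eta=-(\Ad_g\eta)g$, whose image in $\C[G]$ is the constant $-\lambda\tr\eta$. So the second stage gives $D(\Sigma)\red_{\lambda\tr}H=(D(U)\otimes\sA)^W$. An invariant function on $R$ pulls back to its restriction to $\Sigma$, which proves the last claim.
\end{proof}

\subsection{Prime ideals}

\begin{proposition}\label{prop:prime}
Suppose $J\subset\A$ is a prime ideal with $\Var(J)\subset\Lbar$. Then \eqref{eq:star} holds, $J$ is the only such prime, and $B=\A/J$ is simple. Moreover, Lemma \ref{lem:radial} induces an isomorphism $B_\delta\cong D(U)\otimes\End L$, where $L$ is any finite dimensional simple $\sA$-module.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:minimal} and Lemma \ref{lem:torsion}, $B$ embeds in $B_\delta=\A_\delta/J_\delta$. Every nonzero ideal of $B_\delta$ meets $B$, so $B_\delta$ is prime.

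\emph{Step 1. We have $B_\delta=(D(U)\otimes C)^W$, where $C$ is the quotient of $\sA$ by a $W$-stable ideal.} Consider the algebra $\Gamma=(D(U)\otimes\sA)\rtimes W$. As a $D(U)$-bimodule it is $\bigoplus_\sigma D(U)\sigma\otimes\sA$. The bimodules $D(U)\sigma$ are simple with endomorphism ring $\C$. They are pairwise nonisomorphic, being supported on different graphs in $U\times U$. So an ideal of $\Gamma$ has the form $\bigoplus_\sigma(D(U)\otimes I_\sigma)\sigma$. Multiplying by $W$ and by $\sA$ shows that all $I_\sigma$ equal one $W$-stable ideal $I$. Now $\A_\delta=e\Gamma e$ for the averaging idempotent $e\in\C W$, and every ideal of $e\Gamma e$ is the corner of the ideal it generates in $\Gamma$. Hence $J_\delta=(D(U)\otimes I)^W$ for some such $I$.

\emph{Step 2. The algebra $C$ is finite dimensional.} Let $d=\dim V_0$. Since $\Var(J)\subset\Lbar$, we have $\dim B_{\le k}=O(k^d)$. Any finite dimensional subspace of $B_\delta$ lies in some $\delta^{-s}B_{\le r}$. By \eqref{eq:ore}, its $k$-th power lies in $\delta^{-(r+s)k}B_{\le\gamma rk}$. So $\GK B_\delta\le d$; compare \cite{BK}. As $W$ acts freely on $U$, Galois descent gives $D(U)\otimes C=\C[U]\cdot B_\delta$, a finitely generated right $B_\delta$-module. By (F5), $\GK(D(U)\otimes C)\le d$. If the finitely generated algebra $C$ were infinite dimensional, the subalgebra $D_0\otimes C$ would already have dimension at least $d+1$.

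\emph{Step 3.} Since $C\ne0$, Proposition \ref{prop:slice} gives \eqref{eq:star}. The nilpotent ideal $(D(U)\otimes\rad C)^W$ of the prime ring $B_\delta$ is zero, so we may replace $C$ by $C/\rad C$. The set of simple $C$-modules is $W$-stable, so $C=\prod_\prec\End L_\prec$, with all $n!$ factors present. These factors are permuted simply transitively. Hence projection to one of them identifies $B_\delta$ with $D(U)\otimes\End L$.

Thus $J$ is the kernel of $\A\to D(U)\otimes\sA\to D(U)\otimes\End L$, which proves uniqueness. A maximal ideal containing $J$ satisfies the same hypothesis, so it equals $J$.
\end{proof}

\section{Minimally supported HC bimodules}\label{sec:bimodules}

\subsection{Existence}

\begin{proposition}\label{prop:existence}
If \eqref{eq:star} holds, there is a nonzero HC $\A$-$D_0$-bimodule.
\end{proposition}

\begin{proof}
Choose $\prec$ with $L_\prec\ne0$, and form the $D$-$D_0$-bimodule
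\[
M=D_0\otimes F_\prec(R')=D_0\otimes F_\prec(R_1)\otimes F_\prec(\sR).
\]
Let $\g$ act on $M$ through $\Phi$, and consider the relative Chevalley--Eilenberg complex
\[
K^j=\Hom_\ft\bigl(\textstyle\bigwedge^j(\g/\ft),M\bigr).
\]
It is a complex of $D^G$-$D_0$-bimodules. Each term is a finite direct sum of $\ft$-weight spaces of $M$, so it is free of finite rank over $D_0$. We show that its cohomology is the bimodule we want.

\emph{Step 1. The weight spaces of $M$ are HC.} Grade $F_\prec(R')$ by $\deg z^c=\sum_a|c_a|$, and filter $M$ by total degree. The associated graded of a weight space is free of finite rank over $\C[V_0]$. Each generator $z_a$ or $\partial_a$ either raises the degree by one and increases \eqref{eq:nu}, or lowers the degree by one. So a $T$-invariant monomial of length $k>0$ in these generators has a lowering factor, and raises the degree by at most $k-2$.

For $a\in D^G_{\le i}$, the difference $a-\bar a$ is a sum of such monomials with coefficients in $(D_0)_{\le i-k}$. Hence for $b\otimes v\in M_{\le j}$ both terms of
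\[
(\ad a)(b\otimes v)=[\bar a,b]\otimes v+(a-\bar a)(b\otimes v)
\]
lie in $M_{\le i+j-2}$. By Lemma \ref{lem:basic}(1), the cohomology of $K^\bullet$ is HC as well.

\emph{Step 2. The algebra $D^G$ acts on cohomology through $\A$.} Let $a\in(D\Phi(\g))^G$. By reductivity, $a=\sum_ia_i\Phi(\xi_i)$ with $\sum_ia_i\otimes\xi_i\in(D\otimes\g)^G$. This invariance says that
\begin{equation}\label{eq:invariance}
\sum_i[\Phi(\eta),a_i]\otimes\xi_i=\sum_ia_i\otimes[\xi_i,\eta]\qquad(\eta\in\g).
\end{equation}
Let $\iota_\xi$ denote contraction. The operator $s=\sum_ia_i\iota_{\xi_i}$ on $\Hom(\bigwedge^\bullet\g,M)$ commutes with $\ft$ and anticommutes with contractions, so it preserves $K^\bullet$. Cartan's formula gives, for a cochain $\omega$,
\begin{multline*}
\bigl((ds+sd)\omega\bigr)(\eta_1,\dots,\eta_j)=a\,\omega(\eta_1,\dots,\eta_j)\\
+\sum_{k,i}\Bigl([\Phi(\eta_k),a_i]\,\omega(\dots,\xi_i,\dots)-a_i\,\omega(\dots,[\xi_i,\eta_k],\dots)\Bigr),
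\end{multline*}
where the displayed argument replaces $\eta_k$. The sum vanishes by \eqref{eq:invariance}. So $a$ is homotopic to zero.

\emph{Step 3. The cohomology is nonzero.} We take characters for the action of $\ft$ through $\Phi$, and assign the scalar term $\lambda\tr$ to the factor $F_\prec(\sR)$. The zero weight space of that factor is then $L_\prec$. For two vertices $i\prec j$ other than $\infty$, let $\alpha(\eta)=\eta_i-\eta_j$. The two arrows of $R_1$ between them contribute $1/(1-e^\alpha)$ and $e^\alpha/(1-e^\alpha)$. Therefore
\[
\ch F_\prec(R_1)=\prod_{i\prec j}\frac{e^\alpha}{(1-e^\alpha)^2},\qquad
\sum_k(-1)^k\ch{\textstyle\bigwedge^k}(\g/\ft)^*=\prod_{i\prec j}(1-e^\alpha)(1-e^{-\alpha}).
\]
The product of these two expressions is $(-1)^{\binom n2}$. Multiplying by $\ch F_\prec(\sR)$ and taking the coefficient of $e^0$ gives
\[
\sum_k(-1)^k\rk_{D_0}K^k=(-1)^{\binom n2}\dim L_\prec\ne0 .
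\]
Rank over the Noetherian domain $D_0$ is additive in exact sequences, so $K^\bullet$ is not exact.
\end{proof}

\subsection{The Morita equivalence}
Assume \eqref{eq:star}. Let $P$ be a simple quotient of the bimodule in Proposition \ref{prop:existence}. By Lemma \ref{lem:basic}, it is HC, and its annihilator $J\subset\A$ is a prime with $\Var(J)\subset\Lbar$. So Proposition \ref{prop:prime} applies to $J$ and to $B=\A/J$.

\begin{lemma}\label{lem:twists}
The bimodules $P_\sigma$, $\sigma\in W$, are pairwise nonisomorphic.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:minimal} and Lemma \ref{lem:torsion}, $P$ embeds in $Q=B_\delta\otimes_BP$. Every nonzero $B_\delta$-$D_0$-subbimodule of $Q$ meets $P$, so $Q$ is simple.

Functions of the first component of $E$ lie both in $B_\delta=D(U)\otimes\End L$ and in $D_0$. They make $Q$ a module over $\C[\h^{\mathrm{reg}}\times\h]$. By Lemmas \ref{lem:nilpotent} and \ref{lem:radial}, $f\otimes1-1\otimes f$ acts locally nilpotently for $f\in\C[\h]^W$. So $Q$ is supported on the graphs of the elements of $W$. These are disjoint in $\h^{\mathrm{reg}}\times\h$, so $Q$ is the direct sum of its parts supported on single graphs. Each part is a subbimodule, because linear functions on $\h$ are locally ad-nilpotent in both algebras. Hence exactly one graph occurs. Twisting $P$ by $W$ permutes the graphs simply transitively.
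\end{proof}

\begin{proposition}\label{prop:morita}
The bimodule $P$ gives a Morita equivalence between $B$ and $D_0$. Every simple HC $B$-$D_0$-bimodule is isomorphic to some $P_\sigma$.
\end{proposition}

\begin{proof}
The ring $B$ is simple and Noetherian. By Lemma \ref{lem:torsion}, $P$ is torsion-free over $B$, so $\Hom_B(P,B)\ne0$ by (F3). The trace ideal of $P$ is therefore all of $B$; that is, $P$ is a generator.

Since $P$ is simple and of countable dimension over $\C$, its bimodule endomorphisms are scalars. By Lemma \ref{lem:twists}, there is no nonzero bimodule map $P\to P_\sigma$ for $\sigma\ne1$. So Corollary \ref{cor:hom} gives
\[
\End_B(P)^{\mathrm{op}}=D_0 .
\]
By (F4), $P$ is finitely generated and projective over $D_0$, and $\End_{D_0}(P)=B$. A nonzero projective module over the simple ring $D_0$ is a generator. This proves the first claim.

Let $P'$ be a simple HC $B$-$D_0$-bimodule. As $P$ is a generator, $\Hom_B(P,P')\ne0$. Corollary \ref{cor:hom} gives a nonzero bimodule map $P\to P'_\sigma$ for some $\sigma$. It is an isomorphism, so $P'\cong P_{\sigma^{-1}}$.
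\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:morita}]
Let $\B$ be a nonzero HC $\A$-bimodule with left annihilator $I$. By Lemma \ref{lem:basic}(2) and Proposition \ref{prop:minimal}, $\Supp\B=\Var(I)\supset\Lbar$. If equality holds, Proposition \ref{prop:prime} applies to any maximal ideal containing $I$, and gives \eqref{eq:star}. This proves parts (1) and (3) of Theorem \ref{thm:main}.

Now assume \eqref{eq:star}, and take $P$, $J$ and $B$ as above. By Propositions \ref{prop:minimal} and \ref{prop:prime}, $J$ is the unique prime with $\Var(J)=\Lbar$. By Lemma \ref{lem:basic}(2), a simple HC $\A$-bimodule has support $\Lbar$ if and only if both of its annihilators equal $J$. So we must list the simple HC $B$-bimodules.

By Proposition \ref{prop:morita}, the functors $-\otimes_BP$ and $\Hom_{D_0}(P,-)$ are inverse equivalences between $B$-bimodules and $B$-$D_0$-bimodules. By Lemma \ref{lem:basic}(3), both preserve the HC property. By Lemma \ref{lem:twists} and Proposition \ref{prop:morita}, the simple HC $B$-bimodules are therefore
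\[
\B_\sigma=\Hom_{D_0}(P,P_\sigma),\qquad\sigma\in W,
\]
and these $n!$ bimodules are pairwise nonisomorphic. Finally $P_\sigma=P\otimes_{D_0}(D_0)_\sigma$, so $\B_\sigma$ corresponds to the twisted regular bimodule $(D_0)_\sigma$.
\end{proof}

\begin{remark}\label{rem:degree}
The shift by $2$ in Definition \ref{def:HC} cannot be weakened to a shift by $1$. Twisting $P$ by the automorphisms of $D_0$ that come from translations of $V_0$ would then produce infinitely many simple bimodules with support $\Lbar$.
\end{remark}

\section{Future work}
Wu proposes to treat the other relevant leaves \cite[Section 8]{Wu}. The complex in Proposition \ref{prop:existence} has an evident version for a Levi subgroup in place of $T$. The role of $D_0$ would then pass to a quantized quiver variety that need not be simple, and Lemma \ref{lem:weyl} would need a replacement. We do not know whether the method extends to those leaves.

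\end{document}
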